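# Hamiltonian cubic polyhedra with arbitrarily many large faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Florek proved that a cubic 3-connected plane graph is Hamiltonian if it has a face $g$ whose neighbours have size at most 5, while all remaining faces have size at most 6. We remove the bound 6. It suffices that, around each face other than $g$, all but at most four consecutive edges lead to faces closer to $g$. This allows any number of faces of any size. Neither "four" nor "consecutive" can be relaxed. We also show that Kardoš's theorem on faces of size at most 6 fails if a single exceptional face is allowed. The proofs of these results use no computer.

## 1. Introduction

A *cubic polyhedron* is a simple 3-connected cubic plane graph. A face is *large* if its size is at least 7. Distances between faces are measured in the dual graph.

A cubic polyhedron is known to be Hamiltonian in each of the following cases.

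* It has no large face. This is Kardoš's computer-assisted proof [2] of the Barnette–Goodey conjecture, extended to 2-connected graphs by Shao and Wu [3].
* It has a face $g$, of any size, whose neighbours have size at most 5, and no other face is large (Florek [1]).
* It is bipartite. This is Barnette's conjecture, proved in [4]; see also [5].
* It consists of concentric cycles joined by matchings, and all faces of a given layer meet the same number of edges of the next matching (Franzblau [6]).

On the other hand, Zaks [7] found non-Hamiltonian cubic polyhedra whose largest faces are heptagons.

Fix a face $g$. For a face $f\ne g$, let $c(f)$ be the largest number of cyclically consecutive edges of $f$ across each of which lies a face closer to $g$ than $f$ is.

**Theorem 1.** *A cubic polyhedron is Hamiltonian if it has a face $g$ such that*
$$|f|\le c(f)+4\qquad\text{for every face } f\neq g. \tag{$*$}$$

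For a neighbour of $g$, condition $(*)$ says $|f|\le5$, which is Florek's condition. In Florek's class all further faces have $c(f)\ge2$ (Lemma 5), so Theorem 1 contains his Hamiltonicity theorem. It also gives the following two results.

**Corollary 2.** *Let a cubic polyhedron consist of concentric cycles $C_0,\dots,C_n$, with consecutive cycles joined by matchings. Suppose that, for $1\le i<n$, every face between $C_{i-1}$ and $C_i$ meets at least one edge from $C_i$ to $C_{i+1}$. Then the graph is Hamiltonian.*

This removes the uniformity assumption in [6]. The number of outgoing edges can be chosen freely for each face, so any finite list of large face sizes occurs among these graphs.

**Corollary 3.** *A cubic polyhedron is Hamiltonian if every neighbour of a large face has size at most 5 and no face is adjacent to two large faces.*

Corollary 3 contains the theorems of both Kardoš and Florek. It uses Kardoš's theorem when there is no large face; Theorem 1 does not reprove that theorem. The second hypothesis of Corollary 3 is needed, by an example of Faulkner and Younger (see [1, Fig. 1(b)]). The first is needed by part (a) below.

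**Theorem 4.**

(a) *There are infinitely many non-Hamiltonian cubic polyhedra with exactly one large face, one of them on 54 vertices. Each has only six hexagons. In particular, 4 cannot be replaced by 5 in $(*)$.*

(b) *Theorem 1 fails if "consecutive" is omitted from the definition of $c(f)$.*

Like Florek, we work in the dual graph and add two distance layers at a time. The main new step is Lemma 8, which does this without any bound on the degrees.

## 2. Structure

Let $T$ be the dual triangulation, so that $g$ is now a vertex. A *disc* is a simple 2-connected plane graph whose bounded faces are triangles. "Triangle" will mean a bounded face. We write $\partial D$ for the boundary cycle of a disc $D$, or for the closed walk around a path $D$.

**Adding a ring.** Let $E$ be a disc or a path. Surround it with a new cycle $Z$ and triangulate the annulus by edges from $\partial E$ to $Z$, keeping the graph simple. We require each occurrence of a vertex on $\partial E$ to be joined to a subpath of $Z$ with at least two vertices, called its *fan*. If $E$ is a single vertex, we form a wheel.

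Consecutive fans have a common end. It is called the *shared* vertex *over* the corresponding edge of $\partial E$. All other vertices of $Z$ are *private*; each has exactly one neighbour in $E$.

Finally, choose a possibly empty set of disjoint edges of $Z$ with both ends private. Outside each chosen edge add a vertex joined to its two ends. This vertex is an *ear*, and the edge is its *base*.

A ring is *plain* if it has no private vertices.

A *core* is one of the following:

* a path, possibly a single vertex;
* a *strip*, with vertices $w_1,\dots,w_n$ ($n\ge3$) and triangles $w_iw_{i+1}w_{i+2}$;
* the *sun*, with triangles $abc$, $a'bc$, $ab'c$, $abc'$.

An *onion* is a disc obtained from a core by adding zero or more rings.

Let $L_i$ be the set of vertices at distance $i$ from $g$, and let $D_i=T[L_i\cup L_{i+1}\cup\cdots]$. Call $D_i$ *convex* if it is a disc with boundary vertex set $L_i$ and each boundary vertex lies in at most three of its triangles.

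**Lemma 5.** *Let $D_i$ be convex. If $L_{i+1}$ is empty, then $D_i$ is a strip or the sun. Otherwise $c(y)\ge2$ for all $y\in L_{i+1}$. If these vertices also satisfy $(*)$, then $D_{i+1}$ is convex or a path, and $D_i$ is obtained from it by adding a ring.*

*Proof.* Suppose first that there are no interior vertices. If some triangle has three chords as its sides, its vertices already lie in three triangles each, so $D_i$ is the sun. Otherwise the triangles form a chain with no four sharing a vertex, which is a strip.

Now suppose there are interior vertices. Cut $D_i$ along all chords and take a piece with an interior vertex. Let $Z$ be its chordless boundary. Every vertex of $Z$ lies in at least two triangles of this piece. Hence beyond any chord of $D_i$ lying on $Z$ there is just one triangle. Moreover, such chords are disjoint, and each of their ends has exactly one interior neighbour.

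Thus $D_{i+1}$ is the graph strictly inside $Z$. It is connected because $Z$ is chordless, and its bounded faces are faces of $T$. The maximal intervals of neighbours of $y$ that lie on $Z$ correspond to the occurrences of $y$ on the outer walk of $D_{i+1}$. Each interval has at least two vertices, since a vertex forming an interval by itself would lie in four triangles. So $c(y)\ge2$.

Assume $(*)$ on $L_{i+1}$. Then each $y\in L_{i+1}$ has degree at most 4 in $D_{i+1}$. A cut vertex has at least two intervals, so it has degree at most 2 in $D_{i+1}$. A connected graph all of whose cut vertices have degree 2 is 2-connected or a path. The lemma follows. ∎

Under $(*)$, the disc $D_1=T-g$ is convex. By Lemma 5 it is therefore an onion.

## 3. Colourings

A colouring of a disc with 0 and 1 is *good* if

* every triangle contains a zero, and
* the zeros induce a forest, each component of which contains exactly one boundary vertex.

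Give $g$ colour 0. A colouring of $T-g$ is then good exactly when the zeros induce a tree in $T$ that meets every face. By the standard duality [8, 1], *the cubic polyhedron is Hamiltonian if and only if $T-g$ has a good colouring*. The zeros are the faces on one side of the cycle.

In a good colouring no two boundary zeros are adjacent. The ones also induce a forest, since a cycle of ones would enclose a zero and separate it from the boundary.

A good colouring is *loose* if some boundary edge is coloured 11. Otherwise the colours alternate along the boundary.

Let $D$ be obtained from a disc $E$ by adding a ring $X$ without ears. Write $j(y)$ for the number of vertices in the fan of $y\in\partial E$. A *link* is an edge from a zero of $E$ to a zero of $X$.

**Lemma 6.** *A colouring of $D$ is good if and only if:*

(a) *every triangle of $E$ contains a zero, and the zeros of $E$ induce a forest;*

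(b) *the fan of every 1 alternates, and the vertex over every 11 edge is 0;*

(c) *each component of the forest in (a) has exactly one link.*

*Proof.* Necessity is immediate. Conversely, (a) and (b) put a zero in every triangle. Two adjacent zeros of $X$ would lie in a common fan, contradicting (b) or (c). A vertex of $X$ has either one neighbour in $E$ or two adjacent ones, so by (c) it lies on at most one link. Hence the colouring is good. ∎

If $y$ is a zero with $j(y)\ge3$, we may *tap* it by colouring one of its private neighbours 0. This creates one link. In all constructions below, unspecified vertices of $X$ receive colour 1.

A zero of $\partial E$ without a link has only ones in its fan. In particular:

> (†) If two zeros of $\partial E$ lie in the same component of the forest, then the good colouring is loose.

**Lemma 7.** *An onion with no ring, or with one ring and no ears on it, has a loose good colouring.*

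*Proof.* **No ring.** In a proper 3-colouring of a strip or the sun, any one class can serve as the set of zeros. A smallest class gives a loose colouring.

**One ring around a path.** Let the zeros be the path and any one private vertex, if there is one. If there is none, an end of the path has degree 3. Delete it, which creates private vertices, and colour the rest as just described. Then restore the end, with colour 0 if it has exactly one zero neighbour and colour 1 otherwise.

In the remaining cases the zeros of the core will form a tree on at least two vertices, with exactly one link. Lemma 6 and (†) then apply.

**One ring around a triangle.** Colour one vertex $y$ with 1 and the other two with 0. If possible choose $j(y)$ even; its alternating fan then gives exactly one link. Otherwise colour its fan $10\cdots01$ and tap another vertex.

**One ring around the sun.** Consider the pairs $\{a,a'\}$, $\{b,b'\}$, $\{c,c'\}$. Deleting any pair leaves a path.

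* If in some pair the values of $j$ have different parities, colour that pair 1. Give the odd fan two ends coloured 1. The even fan supplies the link.
* If $j$ is odd on two whole pairs, colour one pair 1, with all fan ends 1, and tap a vertex of the other pair.
* Otherwise we may assume that $j$ is even at $b,b',c,c'$. Colour $b,c',b'$ with 1 and the vertex over $bc'$ with 0. Only the fan of $b'$ supplies a link.

**One ring around a strip, $n\ge4$.** A *section* is a path $xyy'x'$ such that $yy'$ is a chord $w_iw_{i+1}$, the vertex $y$ has even index, and $x,x'$ lie in the fans of $y,y'$ respectively. We use five colourings of a section, called states:
$$0101,\quad1101,\quad1001,\quad1011,\quad1010.$$
The first section runs through $w_2,w_3$ between the ends of the fan of $w_1$. The last section is defined likewise at $w_n$. We pass from the first to the last by the following moves and their mirror images on the other side.

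* Advance $x$ along the fan of $y$. Interchange the states $0101$ and $1101$, and fix the other three.
* When $y=w_i$, $y'=w_{i+1}$ and $x$ lies over $w_iw_{i+2}$, replace $y$ by $w_{i+2}$. Interchange $1101$ and $1001$, and fix the other three.

These moves respect (a) and (b), create no links, and attach each new zero of the strip to exactly one earlier zero. Their composite is a permutation $\pi$ of the five states.

Next colour $w_1$ and its fan. Record the state $\sigma$ of the first section and the number $\varepsilon$ of links created. The following pairs are available.

| Colouring | $\sigma$ | $\varepsilon$ |
|---|---|---|
| $w_1=0$, fan all ones | $1101,\ 1011$ | 0 |
| $w_1=0$, one end of the fan 0 | $0101,\ 1010$ | 1 |
| $j(w_1)$ even: $w_1=1$, fan alternating | $0101,\ 1010$ | 0 |
| $j(w_1)$ odd: $w_1=0$, tapped | $1101,\ 1011$ | 1 |

For either parity, six of the ten pairs $(\sigma,\varepsilon)$ are available. The same holds at $w_n$. Since $6+6>10$, there is a pair $(\sigma,\varepsilon)$ available at $w_1$ such that $(\pi\sigma,1-\varepsilon)$ is available at $w_n$.

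The resulting tree of zeros has exactly one link. It contains an end vertex of the strip and a vertex of every section, so it has at least two vertices. ∎

## 4. Adding two rings

**Lemma 8.** *Let $E$ be obtained from $F$ by adding a ring, and put $Y=\partial E$. Let $D$ be obtained from $E$ by adding a ring $X$ without ears. Assume one of the following:*

(i) *$F$ is a path, coloured entirely 1, and $Y$ has at least two private vertices;*

(ii) *$F$ is a disc with a good colouring in which some 1 has a private neighbour in $Y$;*

(iii) *$F$ is a disc with a loose good colouring, and either $\partial F$ has at least two zeros or $Y$ is plain.*

*Then $D$ has a good colouring. It can be chosen loose unless $X$ is plain.*

Throughout the proof, $j(y)$ and links refer to the ring $X$.

### Blocks and options

Orient $Y$ and partition it into subpaths, called *blocks*:

* a *fan block* consists of the fan $y_1,\dots,y_k$ of a zero $v\in\partial F$, together with the ears on that fan;
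* an *ear block* $awb$ consists of an ear $w$ and its base, where $a,b$ are private neighbours of a 1;
* each remaining vertex is a *single block*.

Each of (i)–(iii) guarantees a block that is not a fan block. The edges of $Y$ between blocks are *junctions*.

For a block $S$, let $s$ and $t$ be its first and last vertices. Let $p,q\in X$ lie over its entering and leaving junctions. An *option* for $S$ colours $S$ and the fans of its vertices, except that $p$ is left uncoloured if $s=0$, and $q$ is left uncoloured if $t=0$. We require that:

* condition (b) holds for the vertices and edges of $S$;
* every triangle of $E$ that meets $S$ but no other block contains a zero;
* the zeros of $S$, together with $v$ for a fan block, induce a forest $H$;
* an ear block contains exactly one 1.

For signs $\alpha,\beta\in\{+,-\}$, the option *admits* $(\alpha,\beta)$ if the following hold.

* If $s=1$, then $\alpha=-$ exactly when $p=0$.
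* If $t=1$, then $\beta=+$ exactly when $q=0$.
* For each component of $H$, the number of its links within the option plus the number of its *credits* is one. The component of $s$ gets a credit if $s=0$ and $\alpha=+$. The component of $t$ gets a credit if $t=0$ and $\beta=-$.

Informally, $+$ at a junction says that the zeros there have their link behind, and $-$ says that it lies ahead. Reversing the orientation turns $(\alpha,\beta)$ into $(-\beta,-\alpha)$.

A *solution* assigns signs to the junctions and options to the blocks, so that every option admits its two signs and no junction is coloured 11. An option is *cutting* if $s=1$ or $t=1$.

**Claim.** *A solution with a cutting option gives a good colouring of $D$.*

Indeed, the options do not conflict, (b) holds, and every triangle of $E$ contains a zero. Contract each component of zeros of $F$ to its unique boundary vertex. The zeros of $E$ then form the forests $H$, joined by the 00 junctions. Not every junction is 00, so the components of these forests are joined into open chains. This proves (a).

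In a chain of $m$ components, links and credits total $m$. Each of the $m-1$ junctions inside the chain gives exactly one credit. A junction with one end coloured 1 gives a credit exactly when the vertex over it supplies an actual link. So the chain has exactly one link, which proves (c) and the claim.

### Constructing options

We colour a fan block by sweeping through pairs $(y_i,x)$, with $x$ in the fan of $y_i$. The colours of the pair form a *state*, one of $01$, $11$, $10$. The moves are as follows.

* Advancing $x$ within a fan: $01\to01$ and $11\leftrightarrow10$.
* Passing from $y_i$ to $y_{i+1}$, when $x$ lies over $y_iy_{i+1}$: $01\leftrightarrow11$ and $10\to10$.
* Passing an ear $w$ with base $y_iy_{i+1}$, while $x$ goes from the first to the last vertex of the fan of $w$:

| $j(w)$ | Move | Colour of $w$ | Fan of $w$ |
|---|---|---|---|
| any | $01\to11$ | 0 | all ones |
| even | $11\to10$ | 0 | only the last vertex is 0 |
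| even | $10\to01$ | 1 | alternating, starting with 0 |
| odd | $11\to01$ | 0 | all ones |
| odd | $10\to11$ | 0 | only the first vertex is 0 |

These moves respect the requirements on an option and give no link to the component of $v$. Any other component they create is a single ear with exactly one link. Every move permutes the three states, except at an ear with odd $j$.

The edges $y_1y_2$ and $y_{k-1}y_k$ carry no ears. We use three sweeps.

* **A.** Start in state $01$ at $y_1$.
* **B.** Put $y_1=0$ and $y_2=1$, colour the vertex over $y_1y_2$ with 0, and continue from state $10$.
* **C** (for $k\ge3$). Put $y_1=1$, with an alternating fan starting at $p=1$, and put $y_2=0$. If $j(y_1)$ is even, this links $y_2$; continue from state $01$ at the second vertex of its fan. If $j(y_1)$ is odd, let $z$ be the predecessor of $y_3$ on $Y$. Put $z=0$ and $y_3=1$, colour the vertex over $zy_3$ with 0, and continue from state $10$.

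Sweep A gives no link to the component of $v$, while B and C give exactly one. Hence A and C admit $(+,\beta)$ and B admits $(-,\beta)$, where in each case

> $\beta=-$ if the final state is $11$, and $\beta=+$ otherwise.

If the final state is $01$, we leave $q$ uncoloured. We also note:

> (‡) If $k\ge3$, $j(y_k)=2$ and a sweep ends in $10$, then $y_{k-1}=0$.

For an ear block, put $a=w=0$ and $b=1$. Colour the vertex over $wb$ with 1 to obtain $\alpha=+$, or with 0 to obtain $\alpha=-$. A single block coloured 0, with no link, admits $(+,+)$ and $(-,-)$.

Let $\Phi(S)$ be the set of pairs admitted by options with $s=0$, and let $\Psi(S)$ be the set of pairs admitted by options with $t=0$. We have shown that both signs occur as first entries in $\Phi(S)$. By symmetry, both occur as second entries in $\Psi(S)$.

The following three cases are exhaustive.

### Case 1: some solution has a cutting option, and has $s=0$ in every block or $t=0$ in every block

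The Claim gives a good colouring. An ear block contains two adjacent zeros. A single block is 0, and so is its successor or its predecessor. One of these two kinds of block exists, so (†) gives looseness.

### Case 2: some solution has no cutting option

In each block, $s$ and $t$ are zeros in the same component. The option admits only $(-,+)$ if that component has a link, and admits exactly $(+,+)$ and $(-,-)$ otherwise. The signs close up around $Y$, so $(-,+)$ never occurs.

Thus every block has a *neutral* option: one with $s=t=0$ that admits both $(+,+)$ and $(-,-)$. In particular, $k\ge3$ in every fan block. We change one or two blocks and keep the rest neutral.

*Suppose there is an ear block.* Its neutral option has $w=1$ with both ends of the fan of $w$ coloured 1, so $j(w)\ge3$. Instead put $a=w=0$ and $b=1$, and colour the vertex over $wb$ with 1. If $j(b)$ is even, this admits $(+,+)$. If $j(b)$ is odd, tapping $w$ makes it admit $(-,-)$. The Claim and (†) apply.

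From now on there are no ear blocks.

*Suppose $F$ is a path.* All blocks are single. A private vertex $y$ coloured 1, with $p=1$, admits $(+,+)$ if $j(y)$ is even and $(+,-)$ if $j(y)$ is odd. Use an even one if possible. Otherwise use an odd one and tap a second private vertex, which then admits $(-,+)$. In both cases $Y-y$ is a path of zeros, and (†) applies.

*Suppose $F$ is a disc.* We choose a block $R$ and a fan block $S\ne R$ such that $S$ does not immediately precede $R$.

* In (ii), let $R$ be a private neighbour of a 1 and let $S$ be any fan block. Since $|\partial F|\ge3$, some shared vertex lies outside $R\cup S$. So the condition holds after reversing the orientation if necessary.
* In (iii), $Y$ is not plain because $k\ge3$, so there are at least two fan blocks. Let $R$ be one that follows a single block, and let $S$ be another.

If sweep B on $S$ admits $(-,-)$, then it is cutting, and we use it alone. The junction entering $S$ is 00, so the colouring is loose.

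Otherwise $S$ has an option with $s=0$ that admits $(-,+)$ and has two zeros of $S$ in one component. If $j(t)\ge3$, tap $t$ in the neutral option. If $j(t)=2$, use B: it has $y_1=0$, and by (‡) also $y_{k-1}=0$ or $y_k=0$.

The block $R$ has an option with first vertex 1 that admits some $(+,\beta)$; for a fan block it is sweep C. If $\beta=+$, keep $S$ neutral. If $\beta=-$, use the option for $S$ just found. No junction is 11, and in both cases (†) applies within $S$.

### Case 3: no solution has $s=0$ in every block, and none has $t=0$ in every block

Choose a function $\{+,-\}\to\{+,-\}$ inside each relation $\Phi(S)$. For every such choice, the composite around $Y$ has no fixed point. Hence no $\Phi(S)$ contains a constant function. It follows that each $\Phi(S)$ is either the identity or the *swap*, and that the number of swaps is odd. The same holds for $\Psi$.

*Every block has $j(s)=j(t)=2$.* If $j(s)\ge3$, take an option with $s=0$ admitting $(+,\beta)$ and tap $s$. This puts $(-,\beta)$ in $\Phi(S)$ as well, a contradiction. The argument for $t$ is symmetric.

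*There is no ear block.* Since $j(b)=2$, the colouring $a=w=0$, $b=1$ gives $(+,+)\in\Phi$. We also get $(-,+)\in\Phi$, by tapping $w$ if $j(w)$ is odd, and by putting $a=b=0$, $w=1$ if $j(w)$ is even. This is a contradiction. Consequently there is a single block.

Let $S$ be a block for which $\Phi(S)$ is the swap. It is a fan block on which A ends in $11$ and B does not. Also $k\ge3$, since for $k=2$ sweep A ends in $10$.

In A we have $y_{k-1}=y_k=1$, and the vertex over this edge is 0. Recolouring $y_k$ with 0 gives an option with $s=t=0$ that admits $(-,+)$. So $\Psi(S)$ is the swap too. By symmetry, $\Phi=\Psi$ for every block.

*The block $S$ has a cutting option $O$ admitting $(+,+)$.* At the second vertex of the fan of $y_2$, the sweeps A, B, C are in the distinct states $10$, $11$, $01$.

If $S$ has no ear with odd $j$, these states remain distinct. Then C does not end in $11$, and we take $O=\mathrm C$.

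Otherwise let $w$ be the first ear with odd $j$. Sweeps A and B reach it in different states, so one of them makes $w$ a zero in the component of $v$. This is not A, because tapping $w$ would then put $(-,-)$ in $\Phi(S)$. So it is B. Modify B by putting $y_1=p=1$, which removes the link at $y_1$, and tap $w$ instead. The result is the required option $O$.

By symmetry, $S$ also has a cutting option $O'$ admitting $(-,-)$.

Number the blocks $S_1,\dots,S_r$ so that $S_r$ is single, and let $S=S_i$. On fan blocks after $S_i$ use sweeps A and B. On fan blocks before $S_i$ use their mirror images. Colour all single blocks 0. Then no junction is 11.

The blocks other than $S$ contain an even number of swaps. So each of $O$ and $O'$ extends in this way to a solution, and the two solutions have opposite signs at every junction. Both give good colourings.

Suppose that neither colouring is loose. We show that $X$ is plain.

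Consider a fan block after $S$ with $k\ge3$. One solution uses A on it and the other uses B. At the end of the fan of $y_2$ their states are $10$ and $11$, in some order. By the list of moves, one of them continues with $y_3=0$. Since $y_1=0$, this contradicts (†). The same applies to blocks before $S$. Hence every vertex of $Y$ outside $S$ is an end of its block, and so has $j=2$.

Now consider $O$. The next block starts with 0, so (†) forces $t=1$. Thus $O$ ends in $10$, and $y_{k-1}=0$ by (‡). If $O$ were the modified sweep B, the zeros $w$ and $y_{k-1}$ would contradict (†). So $O=\mathrm C$. Then $y_2=0$, which forces $k=3$, and $S$ has no ears. The fan of $y_2$ is a 0 followed by ones, so $j(y_2)=2$.

Therefore $X$ is plain. This proves Lemma 8. ∎

## 5. Proof of Theorem 1 and its corollaries

By Sections 2 and 3, Theorem 1 follows from the next statement.

**Proposition 9.** *Every onion $D$ has a good colouring. It has a loose one unless its last ring is plain.*

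*Proof.* We use induction on the number of vertices. Onions with no ring are covered by Lemma 7.

**Ears in the last ring.** If there are any, delete them and colour the rest by induction. Restore each ear with colour 0 if its base is 11, and with colour 1 otherwise. The colouring is good, and it is loose if some base contains a zero. If the graph without the ears is $K_4$, we can arrange this by symmetry.

Otherwise, suppose a base $ab$ is 11. The common inner neighbour of $a$ and $b$ is then 0. It is adjacent to the two distinct ring vertices just before and just after $ab$, so at least one of these is 1. This gives a boundary edge coloured 11.

We may now assume that the last ring has no ears.

**Ends of a path core.** If an end of a path core has no private neighbour, it has degree 3. Deleting it gives a smaller onion, whose last ring is not plain if that of $D$ is not. Apply induction and restore the vertex as in Lemma 7.

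We may therefore assume that the first ring around a path core has at least two private vertices.

By Lemma 7, we may also assume that there are at least two rings. Define $F,Y,X$ as in Lemma 8. If $F$ is a path, (i) applies. Otherwise $F$ is a smaller onion, and there are two cases.

**Case I: $F$ has a loose good colouring.** Lemma 8 applies unless $\partial F$ has a unique zero $v$ and $v$ has a private neighbour in $Y$. In that situation it suffices to find a good colouring of $F$ with $v=1$, since then (ii) applies.

If $F$ is a core, use a class of its proper 3-colouring that avoids $v$. Otherwise $F$ is obtained from some $F'$ by adding a ring. The path $P=\partial F-v$ consists of ones. Since the ones induce a forest, $P$ has no chord, and every vertex of $F'$ with two neighbours on $P$ is 0. In particular, $v$ is not an ear.

If $v$ is private, then all of $\partial F'$ is 0, so $F'$ is a path. Use the colouring of Lemma 7 with another private vertex as the boundary zero, and extend it to the ears as above.

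If $v$ is shared, the ring has no ears, since a base would be a chord of $P$. Let $v$ lie over $yy'$. These two vertices are not both 0; say $y=1$. The fan of $y$ then consists of $v$ and one further vertex $v'$, which lies over an edge $y''y$. The triangle $y''yv'$ forces $y''=0$. Also $y'=0$, since otherwise $y$, $y'$ and $P$ contain a cycle of ones. So $v$ is a leaf of the single tree of zeros. Interchanging the colours of $v$ and $v'$ replaces it by a leaf attached to $y''$, and every triangle still contains a zero.

**Case II: $F$ has no loose good colouring.** By induction, $F$ is obtained from some $F'$ by adding a plain ring $V$, and $F$ has a good colouring that alternates on $V$. By our assumption on path cores, $F'$ is a disc. Write $\partial F'=u_1\dots u_m$, and let $v_i\in V$ lie over $u_iu_{i+1}$.

*Suppose $Y$ is not plain.* Apply Lemma 6 to $F$. Every zero $u_i$ has a link to $V$, so no edge of $\partial F'$ is 00. The edges under the ones of $V$ form a perfect matching of $\partial F'$, and none of them is 11. Hence exactly half of the $u_i$ are zeros, and $\partial F'$ alternates.

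By Lemma 6, interchanging the colours on $V$ gives another good colouring of $F$. One of these two colourings satisfies (ii).

*Suppose $Y$ is plain.* Let $y_i\in Y$ lie over $v_{i-1}v_i$. Delete $V$ and identify the cycle $Y$ with $\partial F'$ by $y_i=u_i$. This gives a smaller onion with the same last ring $X$. Colour it by induction. In $D$, give $u_i$ and $y_i$ their common colour, and give $v_i$ the opposite colour.

Every triangle meeting $V$ contains both colours. Consider a maximal run of zeros on $\partial F'$. It is joined to its copy on $Y$ through the last vertex of the preceding run of zeros on $V$, and these three runs form a tree. Contracting these trees in the new graph of zeros gives the same graph as contracting the runs in the old one. So the colouring of $D$ is good. The colours on $X$ are unchanged, so looseness is preserved. ∎

**Proof of Corollary 2.** Let $g$ be the face outside $C_n$. A face between two of the cycles has two neighbours in its own layer and at most two further inside. Its other neighbours are consecutive and closer to $g$. All neighbours of the central face are closer to $g$. So $(*)$ holds. ∎

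**Proof of Corollary 3.** If there is no large face, apply Kardoš's theorem. Otherwise let $g$ be large. If it is the only large face, Lemma 5 gives $(*)$ layer by layer.

Otherwise let $h$ be a nearest other large face, at distance $d\ge3$. Lemma 5 gives $(*)$ on $L_1,\dots,L_{d-1}$ and shows that $D_{d-1}$ is convex. Let $Z$ be the chordless cycle of $D_{d-1}$ from the proof of that lemma.

A neighbour of $h$ on $Z$ has degree at most 5, with two neighbours on $Z$ and at least two in $L_{d-2}$. So $h$ is its only neighbour inside $Z$, and its two neighbours on $Z$ are also adjacent to $h$. Continuing around $Z$ shows that $D_d$ is the single vertex $h$. Thus $c(h)=|h|$, and Theorem 1 applies. ∎

## 6. Proof of Theorem 4

**(a)** We adapt Tutte's forced-edge method [9], in the form used for the 38-vertex examples of Barnette, Bosák and Lederberg (see [10]). We insert strips to keep all faces but one small.

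A good colouring of a disc restricts to a good colouring on either side of a chord. Indeed, the chord and $g$ form a separating 3-cycle, and an induced tree containing $g$ stays connected when restricted to one closed side of it.

Let $Q$ be a triangle with one ring, without ears, in which all three fans have three vertices. *In every good colouring of $Q$, all three shared vertices are 1.* To see this, apply Lemma 6.

* If the central triangle has two ones, then (b) makes all three shared vertices 0. The central zero then has two links, which is impossible.
* If it has a single 1, the two ends of that vertex's fan have the same colour, so by (c) both are 1. The third shared vertex is 1 by (c) as well.

Take a strip $z_0,\dots,z_r$ with $r\ge5$ and $r\equiv2\pmod3$. Glue $z_0z_1$ to a boundary edge of $Q$ so that $z_0$ is a shared vertex. Call the result an *arm*. Glue two arms, along their edges $z_{r-1}z_r$, to two disjoint rim edges of a wheel with five rim vertices. Let $D$ be the resulting disc.

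Suppose that $D$ has a good colouring. All vertices of the strips lie on $\partial D$, so each strip triangle has exactly one zero. The colours along a strip therefore have period 3. Hence $z_{r-2}$ has the colour of $z_0$, namely 1, and one of $z_{r-1},z_r$ is 0.

The wheel thus has two zeros on its rim, so its hub must be 1. But then its rim must alternate, which is impossible for a 5-cycle.

Join a new vertex $g$ to $\partial D$. The dual of this simple triangulation is a non-Hamiltonian cubic polyhedron. The interior vertices of $D$ have degree 5. In each arm, $z_0,z_1,z_{r-1}$ lie in four triangles of $D$, and so have degree 6. All other boundary vertices have degree 4 or 5. Hence $g$ is the only large face, and there are exactly six hexagons.

With $r=5$ in both arms, the triangulation has 29 vertices. Its dual has 54 vertices, and its faces are one 21-gon, six hexagons, seventeen pentagons and five quadrilaterals. Increasing $r$ gives infinitely many examples. Since always $c(f)\ge1$, they all satisfy $|f|\le c(f)+5$ for $f\ne g$.

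**(b)** Take two wheels with five rim vertices each, and join a rim vertex of one to a rim vertex of the other. The outer walk has length 12. Surround it with a 12-cycle, with one vertex over each edge of the walk, joined to both ends of that edge. Then join $g$ to this cycle.

The two ends of the connecting edge have degree 8, and all other vertices except $g$ have degree 5. Every vertex other than $g$ has at most four neighbours that are not closer to $g$. So $(*)$ holds if consecutiveness is not required.

By Grinberg's criterion [11], the sum of $|f|-2$ is the same on the two sides of a Hamiltonian cycle in a plane graph. In the dual of our triangulation, every term is divisible by 3 except $|g|-2=10$. So this cubic polyhedron is not Hamiltonian. ∎

In (a), all six hexagons are adjacent to $g$. We do not know whether a cubic polyhedron with a single large face must be Hamiltonian when that face has between one and five hexagonal neighbours.
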